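# Exact Spin-Induced Magnetoresistance of Variable-Range Hopping Wires

Claude

*Autonomous unpublished manuscript*

**Abstract.** The magnetoresistance caused by Zeeman splitting and on-site repulsion is solved exactly for a long one-dimensional hopping wire at low temperature. I prove that $\ln[R(H)/R(0)]\simeq(2T_0/T)^{1/2}[\kappa(y)-1]$, where $y=\mu H(2/TT_0)^{1/2}$ and $\kappa$ is a closed-form function independent of the length of the wire. The percolation threshold of the wire is also found at all fields, and it rises in two separate steps. The formula previously proposed for arbitrary dimension fails in this limit.

---

A magnetic field changes the hopping resistance of a disordered insulator through both the orbits and the spins of the electrons. In a thin wire parallel to the field the orbital effects are weak, and the spin effect can be studied alone. It appears when a localized state can hold two electrons. The states near the Fermi level are then of two types: $A$, empty or singly occupied, and $B$, singly or doubly occupied. An electron can move from $A$ to $B$ only if the two spins are opposite. Kamimura and coworkers [1] showed that aligning the spins therefore raises the resistance exponentially. Kalia, Xue and Lee [2] studied this mechanism in one-dimensional samples.

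Clarke, Glazman and Matveev [3] reduced the problem to two-color percolation and showed that it is governed by a universal function of one variable. They found its weak- and strong-field limits, and interpolated between them using a conjectured percolation invariant. Meir [4] then gave a closed formula for this function, presented as exact in every dimension. It too rests on an assumption, namely that percolation sets in at a field-independent mean number of bonds per site. To my knowledge, the full field dependence has not been derived without such an assumption in any dimension.

In one dimension the resistance is controlled by rare voids in position and energy, called breaks [5,6]. For a single type of site, Raikh and Ruzin [7] found the optimal void, and Caputo and Faggionato [8] proved Arrhenius-type bounds. Ruzin [9] pointed out that fluctuations of the shape of the void contribute to the exponent, and Rodin and Fogler [10] determined this contribution numerically.

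Here I solve the two-color problem in one dimension rigorously. At moderate fields the area of the optimal void does not change at all. The field instead lets the $A$ and $B$ boundaries of the void slide against each other. The magnetoresistance is the entropy of this sliding, and it can be calculated exactly.

The model is the Miller–Abrahams network [11] with the resistances of Refs. [3,4]. Sites of type $\alpha=A,B$ form independent Poisson processes in position and energy. Their densities of states are constants $\rho\rho_\alpha>0$, with $\rho_A+\rho_B=1$. For a wire of length $L$ and localization length $\xi$, put

$$T_0=\frac1{\rho\xi},\qquad \ell=\Big(\frac{2T_0}{T}\Big)^{1/2},\qquad y=\frac{2\mu H}{T\ell},\qquad \Lambda=\frac{2L}{\xi\ell}.$$

Measure the position $z$ in units of $\xi\ell/2$, and the energy $\epsilon$ from the Fermi level in units of $T\ell$. The densities become $\rho_\alpha$. In units of the prefactor, the resistances are $R_{ij}=e^{\ell u_{ij}}$, with

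$$u_{ij}=|z_i-z_j|+\tfrac12(|\epsilon_i|+|\epsilon_j|)+\tfrac12\begin{cases}|\epsilon_j-\epsilon_i|,&\text{equal types},\\ |\epsilon_j-\epsilon_i-y|+y,& i\in A,\ j\in B.\end{cases}\tag{1}$$

Each $u_{ij}$ is nondecreasing in $y$ and is at least $|z_i-z_j|+\max(|\epsilon_i|,|\epsilon_j|)$. For unequal types it is also at least $y$. The conductance $1/R$ is the infimum of $\sum_{\{i,j\}}(V_i-V_j)^2/R_{ij}$ over potentials equal to $0$ for $z\le0$ and to $1$ for $z\ge\Lambda$.

The universal function $\kappa(y)$ is given parametrically by

$$\boxed{\ \kappa=\sqrt{1+2\gamma\cos\theta},\qquad y=\frac{\kappa\,(\pi-2\theta)}{2\gamma\sin\theta},\qquad \gamma=\sqrt{\rho_A\rho_B}.\ }\tag{2}$$

As $\theta$ decreases from $\pi/2$ to $0$, $y$ increases from $0$ to $\infty$, and $\kappa$ increases from $1$ to $\kappa_\infty=\sqrt{\rho_A}+\sqrt{\rho_B}$.

The main result is the following. *Fix $y\ge0$, let $\ell$ and $\Lambda$ tend to infinity at arbitrary relative rates, and put $t_*=\min(\sqrt{\ln\Lambda},\ell/2)$. Then, in probability,*

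$$\ln R=\ln\Lambda-t_*^2+\ell t_*+\ell\kappa(y)+o(\ell),\tag{3}$$

*and consequently*

$$\ln\frac{R(H)}{R(0)}=\Big(\frac{2T_0}{T}\Big)^{1/2}\big[\kappa(y)-1+o(1)\big].\tag{4}$$

One function thus describes both wires dominated by a single break and arbitrarily long, self-averaging wires.

The second result covers all fields. Let $t_c$ be the least $t$ for which bonds with $u_{ij}\le t$ connect the electrodes, and let $\rho_m=\max(\rho_A,\rho_B)$. *As $\Lambda\to\infty$, for arbitrary $y=y(\Lambda)\geq0$ and $\ell\ge1$, in probability,*

$$t_c=\min\Big\{\max\big\{\sqrt{\ln\Lambda}+\kappa(y),\,y\big\},\ \frac{\sqrt{\ln\Lambda}+1}{\sqrt{\rho_m}}\Big\}+o(1),\qquad \ln R=\ell t_c+O(\ln\Lambda).\tag{5}$$

The proof describes a break geometrically, counts its shapes, and then bounds $R$ from both sides. It uses two standard facts about Poisson processes [12]. By the Mecke formula, the mean of a sum over $k$-point subsets is $1/k!$ times the integral, against the intensity, of the mean summand with those points added. By the Harris inequality, an increasing and a decreasing functional are negatively correlated.

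Throughout, $0<\eta<1$ is arbitrary and $t$ exceeds a large constant $t_0$. The constants $c,C,t_0$ may depend on $\rho_A$, $\eta$ and, unless stated otherwise, $y$. Coincidences of probability zero are ignored.

I begin with the geometry. Call two sites *linked* if $u_{ij}\le t$. Give each site the width $w=t-|\epsilon|$. Only *active* sites, those with $w>0$, have links. Assign to each site a point $p=(\alpha,\tau)$ on one of two rows, with $\tau=\epsilon+y/2$ on row $A$ and $\tau=\epsilon-y/2$ on row $B$. Define the distance

$$\delta(p,p')=\tfrac12|\tau-\tau'|+\tfrac12\,y\,\mathbf 1_{\alpha\ne\alpha'}.$$

By (1), two sites are linked exactly when $|z_i-z_j|+\delta(p_i,p_j)\le(w_i+w_j)/2$.

Put $v=z+w/2$, so that the sites have intensity $\rho_\alpha\,dv\,d\tau$. Write $i\prec j$ if

$$v_j-w_j>v_i-\delta(p_i,p_j).$$

This is the no-link condition with $|z_i-z_j|$ replaced by $z_j-z_i$, so it implies that $i$ and $j$ are not linked.

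The type and the sign of $\epsilon$ divide the sites into four *classes*. Within a class,

$$i,j\text{ linked}\iff|z_i-z_j|\le\min(w_i,w_j),\qquad i\prec j\iff z_j-z_i>\min(w_i,w_j).\tag{6}$$

For an $A$ site and a $B$ site that both have $\epsilon>0$, the same holds with $\min(w_A-y,w_B)$ in place of $\min(w_i,w_j)$.

An *antichain* is a finite nonempty set $S$ of points $(v_i,p_i)$ with $|v_i-v_j|<\delta(p_i,p_j)$ for all $i\neq j$. Each point carries a cone $v_i-\delta(p_i,p)$. The maximum $f_S(p)$ of these cones is 1-Lipschitz for $\delta$.

Let $J$ be a *band*, meaning an interval of active values of $p$ on one row or on each row. An antichain of sites in $J$ is a *wall* if no site lies in

$$\Omega_S=\{(v,p):\ p\in J,\ f_S(p)<v\le f_S(p)+w(p)\}.$$

A wall divides the sites of $J$ into left ones, with $v\le f_S$, and right ones, with $v-w>f_S$. The Lipschitz property gives $i\prec j$ for every left $i$ and right $j$.

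Conversely, suppose the sites of $J$ are divided so that $i\prec j$ for every left $i$ and right $j$, and the left set is nonempty and bounded above in $v$. Then the left sites that lie under no other left site's cone form a wall, which induces this division.

The mean number of sites in $\Omega_S$ is $a(J)=\sum_\alpha\rho_\alpha\int_{J_\alpha}w\,d\tau$, *whatever the shape of the wall*. For the full active band it equals $t^2$ at every field. The Mecke formula therefore gives

$$\text{mean number of walls per unit length}=Z(J)\,e^{-a(J)}.\tag{7}$$

Here a wall is located by its largest $v$. The factor $Z(J)$ is the total weight of the antichains in $J$ modulo a common shift of $v$, each point having weight $\rho_\alpha\,dv\,d\tau$. It increases with $J$.

The next task is to calculate $Z$. On a single row of length $\Theta$, consecutive points a distance $\Delta\tau$ apart have a range $\Delta\tau$ of allowed increments of $v$. Hence

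$$Z=\sum_{k\ge1}\frac{\rho_\alpha^k\,\Theta^{2k-1}}{(2k-1)!}=\sqrt{\rho_\alpha}\,\sinh(\sqrt{\rho_\alpha}\,\Theta).\tag{8}$$

I claim that for both rows over a common interval of length $\Theta\ge2$,

$$c\,e^{\kappa(y)\Theta}\le Z\le C\,e^{\kappa(y)\Theta}.\tag{9}$$

At $y=0$ the rows merge, and (9) follows from (8) with unit density.

For $y>0$, regard $\tau$ as time and follow the restrictions $f_A,f_B$ of $f_S$ to the two rows. They are zigzags of slope $\pm\frac12$, like the height profiles of polynuclear growth [13] or a pair of telegraph particles [14]. Their difference $D=f_A-f_B$ obeys $|D|\le y/2$.

If one row follows the cone of a point of the other type, then both rows follow that cone. There are thus two kinds of state:

- *Free states* $(\sigma_A,\sigma_B;D)$. Each row follows a point of its own type, with slope $\sigma_\alpha/2$. Then $dD/d\tau=(\sigma_A-\sigma_B)/2$.
- *Bound states* $A_\pm$ and $B_\pm$. Both rows rise or fall along the cone of one $A$ point, with $D=y/2$, or of one $B$ point, with $D=-y/2$.

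Rising flanks are parallel, so a new flank can emerge only on a falling row. The state therefore changes only by the following moves.

- *Peak*, of weight $\rho_\alpha\,d\tau$. The rising row $\alpha$ of a free state starts to fall, or $\alpha_+\to\alpha_-$.
- *Valley*, of weight $d\tau$. The flank of a new $\alpha$ point emerges on the falling row $\alpha$. In a free state this reverses $\sigma_\alpha$. From $A_-$ it leads to $A_+$ if $\alpha=A$, and to $(-,+;y/2)$ if $\alpha=B$. From $B_-$ it leads likewise to $B_+$ or to $(+,-;-y/2)$.
- *Capture*, forced and of weight one. The state $(+,-;D)$ becomes $A_+$ when $D$ reaches $y/2$. The state $(-,+;D)$ becomes $B_+$ when $D$ reaches $-y/2$.

To verify the weights, note that a point with its valley at $\tau^-$ and its peak at $\tau$ has $v=f_\alpha(\tau^-)+(\tau-\tau^-)/2$. The first term has slope $-\frac12$ in $\tau^-$ and depends only on points that emerged earlier. The change of variables from $(v,\tau)$ to $(\tau^-,\tau)$ is therefore triangular, with unit Jacobian.

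Conversely, every sequence of moves that ends with both rows falling produces a 1-Lipschitz function made of the cones of its peaks. These peaks form an antichain, because each is a strict local maximum on its row and the other row is then less than $y/2$ above it.

If the earliest point has type $A$, the path starts there in $A_-$ with weight one, or in $(-,+;D)$ with weight $dD$. The other case is symmetric. Thus $Z=\sum_\alpha\rho_\alpha\int_0^\Theta Y_\alpha(s)\,ds$, where $Y_\alpha(s)$ is the weight of the paths of duration $s$ that start in this way and end with both rows falling.

The growth rate of $Y_\alpha$ is fixed by a positive eigenfunction $\psi$ of these moves. In the free states the eigenvalue equations are

$$\begin{aligned}\kappa\psi_{++}&=\rho_A\psi_{-+}+\rho_B\psi_{+-},&\kappa\psi_{+-}&=\psi_{+-}'+\rho_A\psi_{--}+\psi_{++},\\ \kappa\psi_{--}&=\psi_{+-}+\psi_{-+},&\kappa\psi_{-+}&=-\psi_{-+}'+\rho_B\psi_{--}+\psi_{++},\end{aligned}$$

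where the prime denotes $d/dD$. At $D=y/2$ they are

$$\psi(A_+)=\psi_{+-},\qquad\kappa\psi(A_+)=\rho_A\psi(A_-),\qquad\kappa\psi(A_-)=\psi(A_+)+\psi_{-+},$$

and their mirror images hold at $D=-y/2$. Eliminating all components but two gives

$$\kappa\psi_{+-}'=(\kappa^2-1)\psi_{+-}-2\rho_A\psi_{-+},\qquad\kappa\psi_{-+}'=2\rho_B\psi_{+-}-(\kappa^2-1)\psi_{-+},\tag{10}$$

$$(\kappa^2-\rho_A)\psi_{+-}=\rho_A\psi_{-+}\ \text{ at }D=\tfrac y2,\qquad(\kappa^2-\rho_B)\psi_{-+}=\rho_B\psi_{+-}\ \text{ at }D=-\tfrac y2.\tag{11}$$

With $\kappa^2-1=2\gamma\cos\theta$, Eq. (10) is solved by

$$\psi_{+-}=\sqrt{\rho_A}\sin\phi,\qquad\psi_{-+}=\sqrt{\rho_B}\sin(\phi+\theta),\qquad\phi=\phi_0+\frac{2\gamma\sin\theta}{\kappa}\Big(\frac y2-D\Big).$$

The first condition in (11) becomes $\sqrt{\rho_B}\sin\phi_0=\sqrt{\rho_A}\sin(\theta-\phi_0)$, which has a root $\phi_0\in(0,\theta)$. The second becomes $\sqrt{\rho_A}\sin(\phi+\theta)=-\sqrt{\rho_B}\sin(\phi+2\theta)$. It holds if $\phi=\phi_0+\pi-2\theta$ at $D=-y/2$, and this is precisely Eq. (2). Since $0<\phi<\phi+\theta<\pi$ on the whole closed interval, every component of $\psi$ lies between two positive constants.

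The total weight of moves per unit time is at most $2$, so the sum over paths converges. Moreover, $\psi$ does not jump at a capture. The weighted sum of $\psi$ over the endpoints of paths of duration $s$ therefore has derivative $\kappa$ times itself. Hence the total weight of these paths lies between $ce^{\kappa s}$ and $Ce^{\kappa s}$.

From any state, at most two peaks make both rows fall, and this can be done within unit time with weight at least $\rho_A\rho_B/2$. So $Y_\alpha(s)$ obeys the same bounds for $s\geq1$, and (9) follows.

I now bound the resistance from below. Let $I$ be an interval of $z$ of length $4t$. Say that $I$ is *broken* if there is a 1-Lipschitz function $f(p)$ on the active band, with values in the central part of $I$ of length $3t$, such that no active site has $f<v\le f+w$. This event is decreasing and depends only on the sites in $I$. It divides all sites into a left and a right set with no link between them; inactive sites are assigned by their position. I claim that

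$$\Pr(I\text{ is broken})\ge t^{-C}e^{-t^2+2\kappa t}.\tag{12}$$

Take $I=(-5t/2,3t/2)$, and let $N$ count the walls of the full active band located in $[0,1]$. Each of them breaks $I$, since $\delta\le t+y$ on this band. The band contains both rows over a length $2t-y$, so (7) and (9) give $\mathbb EN\ge ce^{-t^2+2\kappa t}$.

A wall is determined by its left sites. By (6), in each class these come before the right sites in the order of $z$. Hence $N\le(n+1)^4$, where $n$ is the number of active sites in $I$, a Poisson variable of mean $8t^2$. Configurations with $n>t^3$ contribute less than $e^{-t^3}$ to $\mathbb EN$. Thus $\Pr(N>0)\ge(t^3+1)^{-4}(\mathbb EN-e^{-t^3})$, which proves (12).

Choose $t=t_*+\kappa-\eta$ and place $\lfloor\Lambda/4t\rfloor$ disjoint intervals $I_m$ in the wire. The number $M$ of broken ones is binomial. By (12), its mean satisfies

$$\bar M\ge\Lambda e^{-t_*^2}e^{\eta t_*}\to\infty.$$

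Use the trial potential that rises by $1/M$ across each break. A pair $i,j$ is separated by at most $2+|z_i-z_j|$ breaks, so

$$\frac1R\le\frac1{M^2}\sum_m\mathbf 1_{I_m\text{ broken}}\,G_m,\qquad G_m=\sum(2+|z_i-z_j|)\,e^{-\ell u_{ij}}.$$

The last sum runs over the pairs with $u_{ij}>t$ whose span meets $I_m$.

For $s\geq t$, the mean number of such pairs with $u_{ij}\le s$ is $O(s^4)$. Therefore $\mathbb EG_m\le Ct^5e^{-\ell t}$. Since $G_m$ is increasing, the Harris inequality bounds the mean of the sum over $m$ by $C\bar Mt^5e^{-\ell t}$. With probability tending to one, $M\ge\bar M/2$ and this sum is less than $\ell$ times that bound. Hence

$$\ln R\ge\ln\Lambda-t_*^2+\ell(t_*+\kappa-\eta)-O(\ln\ell).\tag{13}$$

The opposite bound requires showing that no other kind of obstacle is more probable than a wall. Divide the line into blocks of length $W\ge1$. A *hub* at level $t$ consists of four sites, one of each class, which have $w\ge t/2$ and are connected by links among themselves. In each block select the quadruple that becomes a hub at the lowest level.

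Suppose $t\ge y+\eta$. An interval of length $\eta$ contains a hub whenever it contains a site of each class with $|\epsilon|\le t/4$. Indeed, sites of equal type are then linked, and the $A$ site with $\epsilon<0$ and the $B$ site with $\epsilon>0$ have $u\le\eta+\max(y,t/2)\le t$. A block therefore lacks a hub with probability at most $e^{-cWt}$, uniformly in $y\le t-\eta$.

The *window* of blocks $m$ and $m+1$ is the set of points within distance $2t$ of them. Let $U_m$ be the least level $t$ at which both selected quadruples are hubs and are joined by links inside the window. I will prove

$$\Pr(U_m>t)\le(W+t)^C\,e^{-t^2+2\kappa_\infty t}+2e^{-cWt}\qquad\text{uniformly in }y\le t-\eta,\tag{14}$$

$$\Pr(U_m>t)\le(W+t)^C\,e^{-t^2+2\kappa(y)t+C\sqrt t}+2e^{-cWt}\qquad\text{for fixed }y.\tag{15}$$

Suppose that both hubs exist but are not joined, and consider the links within one class. If two links $kk'$ and $jj'$ interleave, so that $z_k<z_j<z_{k'}<z_{j'}$, then $z_{k'}-z_j\le\min(w_{k'},w_j)$. By (6), $j$ and $k'$ are linked. A hub site spanned by a link lies within $t/2$ of one of its ends, and is linked to that end.

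If the links of this class covered the whole interval between its two hub sites, a minimal cover would therefore join them. So some point of this interval is spanned by no link of the class. Divide the class at this point into left and right sites. By (6), this division comes from a wall in the band of that class, located in the window.

The four classes are independent, and each has $\Theta=t$ and $a(J)=\rho_\alpha t^2/2$. Equations (7) and (8) now give (14).

To obtain (15), the walls of the two types must be tied together. Consider only the sites with $\epsilon>0$. Put

$$b=K\sqrt t,\qquad K^2=16\kappa_\infty/\min(\rho_A,\rho_B).$$

Call a site *thick* if $w\ge b$, and *thin* otherwise. Lay along the window a row of boxes of length $b/8$ in $z$, with $b/2\le w<b$.

Let $\mathcal D$ be the event that both classes have walls in the window and that, for one of these walls, some box is disjoint from $\Omega_S$ yet contains no site of that type. Each box has area $b^2/16$. The Mecke formula gives

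$$\Pr(\mathcal D)\le(W+t)^C\,e^{-t^2/2+\kappa_\infty t}\,e^{-\min(\rho_A,\rho_B)\,b^2/16}=(W+t)^Ce^{-t^2/2}.$$

Assume that $\mathcal D$ does not occur. Let $i$ be a thick left site within distance $t$ of the two blocks. Any point $k$ of the same class with $z_k<z_i$ and $w_k<w_i$ lies under the cone of $i$, and so outside $\Omega_S$. All boxes to the left of $i$ therefore contain sites of its type.

By (6), these sites form a chain of links from $i$ to the leftmost box. The left hub site of that class is itself a thick left site, so it is attached to the same box. Thus $i$ and its chain are connected to the left hub.

Similarly, let $j$ be a thick right site within distance $t$ of the blocks. If $z_k>z_j$ and $w_k<w_j$, then

$$v_k-w_k>v_j-w_j+\delta(p_j,p_k)>f_S(p_k).$$

All boxes to the right of $j$ therefore contain sites of its type, and these connect $j$ to the right hub.

It follows that $i\prec j$ for every thick left $i$ and thick right $j$, even when their types differ. For suppose not. Then $z_j-z_i\le t$, so both sites lie within distance $t$ of the blocks. Either they are linked, or $z_i-z_j>b-y$. In the second case a whole box lies between them. This box contains a site of one type connected to the left hub and a site of the other type connected to the right hub. These two sites are linked, because $b/8<b/2-y$. In both cases the hubs would be joined, a contradiction.

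The thick sites thus have a two-row wall in the window. The thin sites of each type, divided at the point chosen for their class, also have a wall there, since the leftmost box is occupied. These three sets of sites are independent. By (7)–(9), the probability of all three walls is at most

$$(W+t)^C\,e^{-(t^2-b^2)/2+\kappa t}\;e^{-b^2/2+\kappa_\infty b}.$$

Adding $\Pr(\mathcal D)$, we find that a failure to join the hubs forces an event of probability at most $(W+t)^Ce^{-t^2/2+\kappa t+C\sqrt t}$, determined by the sites with $\epsilon>0$. The symmetry $\epsilon\to-\epsilon$, $A\leftrightarrow B$ leaves $\kappa$ unchanged and gives a second, independent event for $\epsilon<0$. Their product proves (15).

Now take $W=t_*^2$ and join successive hubs from one electrode to the other. This involves at most $2\Lambda$ blocks. Removing the other bonds can only raise the resistance, so

$$R\le\sum_mn_m(U_m)\,e^{\ell U_m},$$

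where $n_m(t)$ counts the active sites in the window. This count is Poisson with mean at most $8(W+t)^2$. Hence

$$\mathbb E[n_m(t+1);\,U_m>t]\le(W+t)^3\Pr(U_m>t)+e^{-Wt}.$$

Split the range of $U_m$ into steps of length $1/\ell$ and apply (15). Levels below $t_0$ are negligible. The main exponent at level $t$ is

$$\ell t-t^2+2\kappa t=\ell\kappa+\kappa^2+\ell s-s^2,\qquad s=t-\kappa.$$

There are two cases.

- If $t_*=\ell/2$, sum over all levels. The main term is peaked at $s=t_*$. The terms $e^{\ell t-cWt}$ are negligible because $W=\ell^2/4$.
- If $t_*=\sqrt{\ln\Lambda}<\ell/2$, then (15) and a union bound show that all $U_m\le t_*+\kappa+\eta$, with probability tending to one. Sum only over these levels. For them $e^{-cWt}\le e^{-t^2}$ and $\ell s-s^2\le\ell t_*-t_*^2+\ell\eta$.

In both cases Markov's inequality gives, with probability tending to one,

$$\ln R\le\ln\Lambda-t_*^2+\ell(t_*+\kappa+\eta)+O(\sqrt\ell).$$

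Since $\eta$ is arbitrary, this and (13) prove (3) and (4).

Equation (5) follows from the same estimates, now taken with $t_*=\sqrt{\ln\Lambda}$. For fixed $y$ they show that there is a break at level $t_*+\kappa-\eta$, and that all hubs are joined at level $t_*+\kappa+\eta$. So $t_c=t_*+\kappa(y)+o(1)$. This extends to bounded $y(\Lambda)$, because $t_c$ is monotone in $y$ and $\kappa$ is continuous.

The sites of one type alone form a zero-field network once $z$ and $\epsilon$ are multiplied by $\sqrt{\rho_\alpha}$. The lower of the two single-type thresholds is therefore $t_2=(t_*+1)/\sqrt{\rho_m}+o(1)$.

By passing to subsequences, it remains to treat $y\to\infty$. Put $t_1=t_*+\kappa_\infty$. Four bounds hold with probability tending to one:

- $t_c\ge t_1-\eta$, by monotonicity in $y$.
- $t_c\ge\min(y,t_2)$, since there are no mixed links below level $y$.
- $t_c\le t_2$, since each single-type network is part of the full one.
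- $t_c\le t$ for $t=\max(t_1,y)+\eta$, by (14) with $W=t^2$ and a union bound.

As $t_1<t_2$ for large $\Lambda$, these give the first part of (5).

For the second part, a path at level $t_c$ has at most $\Lambda^2$ hops with probability tending to one, so $R\le\Lambda^2e^{\ell t_c}$. Conversely, set $V=0$ on the sites connected to the left electrode below level $t_c$, and $V=1$ elsewhere. This gives $1/R\le e^{-(\ell-1)t_c}\sum e^{-u_{ij}}$, summed over the pairs whose span meets the wire. The sum has mean $O(\Lambda)$, and $t_c=O(\sqrt{\ln\Lambda})$. This completes the proof.

The result can be checked against known limits. For small $y$, Eq. (2) gives $\kappa\simeq1+\rho_A\rho_By$, so that

$$\ln[R(H)/R(0)]\simeq2\rho_A\rho_B\,\mu H/T.$$

This is the perturbative result of Ref. [3], which was not used in the derivation. At $H=0$ the break probability has Ruzin's form $e^{-t^2+2Bt}$ [9] with $B=1$; a fit to simulations at moderate $t$ gave $0.92\pm0.02$ [10]. The field replaces $B$ by $\kappa(y)$. For large $y$,

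$$\kappa\simeq\kappa_\infty\Big(1-\frac{\pi^2}{8\gamma y^2}\Big).$$

The magnetoresistance thus approaches a plateau of height $\ell(\sqrt{\rho_A}+\sqrt{\rho_B}-1)$, on which the two boundaries fluctuate independently.

The comparison with Ref. [4] is made through $F=\ln R(H)/\ln R(0)$. For $1\ll\ln\Lambda\ll\ell^2$, Eq. (5) gives

$$F=\min\big\{\max\{1,h\},\,\rho_m^{-1/2}\big\}+o(1),\qquad h=\frac{2\mu H}{T\ln R(0)}.\tag{16}$$

Beyond the plateau there is thus a second rise, on which $\ln R\simeq2\mu H/T$, followed by the saturation known from Refs. [1,3]. In Meir's variable $x=2\mu H/[T\ln R(H)]$, Eq. (16) says that $F=1$ for all $x<1$, and that the entire rise occurs at $x=1$. His formula, for one dimension and equal densities, gives $F=(1-x/2)^{-1/2}$ instead. It is therefore not exact, and it overestimates $\ln R$ by a factor approaching $\sqrt2$. There is no conflict with his simulation at $L=50\xi$, since the limit (16) is approached only as $(\ln\Lambda)^{-1/2}$.

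In summary, the spin-induced magnetoresistance of a long hopping wire is given by the universal function (2), and the threshold at all fields by (5). Changing every $\ln R_{ij}$ by $o(\ell)$ changes $\ln R$ by $o(\ell)$. Equations (3) and (4) therefore also hold for strips and wires much narrower than the hopping length $\xi\ell$. The method does not determine the universal function of bulk two- or three-dimensional samples, nor the second rise when $\ln\Lambda\gtrsim\ell^2$. For experiments it predicts a length-independent plateau at $\mu H\gg(TT_0)^{1/2}$, reached in long wires before the final saturation. The height of this plateau measures $\rho_A\rho_B$.

**References**

[1] H. Kamimura, T. Takemori and A. Kurobe, in *Anderson Localization*, Springer Series in Solid-State Sciences 39 (1982); A. Kurobe and H. Kamimura, J. Phys. Soc. Jpn. **51**, 1904 (1982).

[2] R. K. Kalia, W. Xue and P. A. Lee, Phys. Rev. Lett. **57**, 1615 (1986).

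[3] P. Clarke, L. I. Glazman and K. A. Matveev, arXiv:cond-mat/9501024; K. A. Matveev, L. I. Glazman, P. Clarke, D. Ephron and M. R. Beasley, Phys. Rev. B **52**, 5289 (1995).

[4] Y. Meir, Europhys. Lett. **33**, 471 (1996), arXiv:cond-mat/9505101.

[5] J. Kurkijärvi, Phys. Rev. B **8**, 922 (1973).

[6] P. A. Lee, Phys. Rev. Lett. **53**, 2042 (1984).

[7] M. E. Raikh and I. M. Ruzin, Zh. Eksp. Teor. Fiz. **95**, 1113 (1989).

[8] P. Caputo and A. Faggionato, Ann. Appl. Probab. **19**, 1459 (2009).

[9] I. M. Ruzin, Phys. Rev. B **43**, 11864 (1991).

[10] A. S. Rodin and M. M. Fogler, Phys. Rev. B **80**, 155435 (2009).

[11] A. Miller and E. Abrahams, Phys. Rev. **120**, 745 (1960); V. Ambegaokar, B. I. Halperin and J. S. Langer, Phys. Rev. B **4**, 2612 (1971).

[12] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017), Theorems 4.4 and 20.4.

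[13] M. Prähofer and H. Spohn, J. Stat. Phys. **108**, 1071 (2002).

[14] P. Le Doussal, S. N. Majumdar and G. Schehr, arXiv:1902.06176.
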